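\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\Ha}{{\mathrm{Ha}}}
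\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\hS}{\widehat{\Sigma}}

\begin{document}

\title{Katz type $p$-adic $L$-functions at non-split primes via a multiplicative coordinate.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a quadratic imaginary field and $p$ an odd prime, inert or ramified in $K$. We give a short proof of the theorem of Andreatta and Iovita which attaches to a modular form, or to a finite slope family, a locally analytic $p$-adic $L$-function on the Hecke characters of $K$ of conductor $p^n$ at $p$. The proof is a computation with power series in one variable, in a substitute for the Serre--Tate coordinate on a small disc around a supersingular CM point. It applies to all odd $p$, for $n\ge 2$ if $p$ is inert and for $n\geq 1$ if $p$ is ramified. The same computation gives the special values outside the range of interpolation.
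\end{abstract}

\tableofcontents

\section{Introduction.}

In \cite{K2} Katz constructed a $p$-adic $L$-function for a quadratic imaginary field $K$ in which $p$ splits, by interpolating the derivatives of Eisenstein series at CM points. Bertolini, Darmon and Prasanna \cite{BDP} treated cuspforms in the same way. Both constructions use that the CM points are ordinary.

If $p$ does not split these points are supersingular, and the corresponding functions, in one and in two variables, are due to Andreatta and Iovita \cite{AI}. Their proof uses the Banach sheaves of nearly overconvergent forms and the $p$-adic powers of the Gauss--Manin connection constructed in \cite{AI2}. It estimates how far these powers overconverge, and it splits the Hodge filtration on a part of the fibres of these sheaves. The aim of this article is to prove their theorem without any of these steps.

\medskip\noindent
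{\it The classical values.}

\medskip
Throughout, $p$ is odd and not split in $K$, and we fix an isomorphism $\C\cong\C_p$ and an embedding $K\subset \C$. The valuation $v$ satisfies $v(p)=1$. Let $N\ge5$, let $\fN\subset\cO_K$ be an ideal with $\cO_K/\fN\cong\Z/N\Z$ and let $\epsilon$ be a Dirichlet character modulo $N$. Let $c=dp^n$ be prime to $N$, with $p\nmid d$. We {\em assume} that
$$n\ge 2\ \text{ if $p$ is inert},\qquad n\ge1\ \text{ if $p$ is ramified}.$$
Let $A_0=\C/\cO_c$, where $\cO_c=\Z+c\cO_K$, let $t_0$ generate $A_0[\fN]$ and let $\omega_0$ be a N\'eron differential. For a modular form $F$ of weight $k\geq 1$, level $\Gamma_1(N)$ and character $\epsilon$, and for a Hecke character $\chi$ of type $(c,\fN,\epsilon)$ and infinity type $(k+j,-j)$, $j\ge0$, put
$$L_{\rm alg}(F,\chi):=\sum_{\fa\in\Pic(\cO_c)}\chi_j^{-1}(\fa)\,(\delta_k^jF)\bigl(\fa\ast(A_0,t_0,\omega_0)\bigr).$$
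Here $\chi_j=\chi\bN^j$, with $\bN$ the norm, and $\delta_k^j$ is the $j$-th iterate of the Shimura--Maass operator. Up to explicit factors this number is a Hecke $L$-value if $F$ is an Eisenstein series \cite{K2}. For a newform its square is a central Rankin $L$-value, again up to explicit factors and under the hypotheses of \cite[Thm.~5.4 and 5.5]{BDP}. We only use the displayed expression.

\medskip\noindent
{\it $p$-Adic interpolation.}

\medskip
Let $\hS$ be the space of $p$-adic characters of type $(c,\fN,\epsilon)$ and of conductor $p^n$ at $p$, recalled in \S\ref{sec:characters}. It has dimension two. Let $\hS_k$ be the curve on which the first weight is $k$, and $\hS_\cU$ the open set on which it lies in a disc $\cU$ of the weight space. Choose $\Omega_{p,n}\in\overline{\Q}_p$ such that
$$\bigl|\Omega_{p,n}^{p-1}/\Ha(A_0,\omega_0)-1\bigr|<1,$$
where $\Ha$ is any lift of the Hasse invariant. The period used in \cite{AI} is such a number (Remark \ref{rmk:compare}).

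\begin{theorem}\label{thm:main}
The valuation of $\Omega_{p,n}$ is $\frac{1}{p^{n-1}(p^2-1)}$ if $p$ is inert and $\frac1{2p^n(p-1)}$ if $p$ is ramified. Moreover:

\smallskip
a) There is a unique locally analytic function $L_p(F,-)\colon\hS_k\to\C_p$ such that
$$L_p(F,\chi)=\frac{L_{\rm alg}(F,\chi)}{\Omega_{p,n}^{k+2j}}$$
for every $\chi\in\hS_k$ of infinity type $(k+j,-j)$ with $j\ge0$.

\smallskip
b) Let $\bF$ be a finite slope family of overconvergent forms of tame level $\Gamma_1(N)$ and character $\epsilon$, over a disc $\cU$ of analytic weights. There is a locally analytic function of two variables $L_p(\bF,-)\colon\hS_\cU\to\C_p$ whose restriction to $\hS_k$ is $L_p(F,-)$ whenever the specialization $\bF_k$ is a classical form $F$ of level $N$ or a $p$-stabilization of one.
\end{theorem}

This contains \cite[Prop.~5.6, 5.9, 6.4 and 6.6]{AI}. There one needs $n\geq n_0$ for some $n_0\geq2$, which is not explicit for $p=3$ and is $3$ for families at an inert $p\ge5$.

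The idea of the proof is the following. The curve $A_0$ is one of $p$ curves with CM by $\cO_c$ which have the same quotient by the canonical subgroup, and these lie in a small disc $D$ of the modular curve. On $D$ the ratio $y$ of two de Rham periods is approximately $z+z^p/p$, for a suitable coordinate $z$. Hence it is approximately $\log(1+z)$, and therefore it is {\em exactly} $\log q$ for another coordinate $q$. The $p$ CM points are $q=\zeta\in\mu_p$, and at these points $\delta_k^j$ becomes $(q\frac{d}{dq})^j$. By the hypothesis on the conductor, the sum over these points kills the functions of $q^p$. What is left is a Mahler series in $j$ whose coefficients decay geometrically.

\medskip\noindent
{\it Special values.}

\medskip
For characters of infinity type $(k-1-j,1+j)$ with $0\le j\le k-2$, Theorem \ref{thm:special} expresses $L_p(F,\chi)$ through a primitive of $F$. The Kronecker limit formula of \cite{AI} is a special case. The $p$-adic Gross--Zagier formula follows by inserting the known relation between primitives and Abel--Jacobi images, which we quote and do not reprove.

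\bigskip
Let us say what we owe to earlier work. The statement and the period are those of \cite{AI}. So are the ideas of studying the CM splitting on a curve of smaller conductor and of exploiting a vanishing character sum; Lemmas \ref{lemma:heights} and \ref{lemma:eta}, which we prove in full, are variants of lemmas in \cite[\S3]{AI}, and the first goes back to Gross \cite{Gr}. For $p$ split, CM points of $p$-power conductor are treated as roots of unity in the Serre--Tate coordinate by Brako\v{c}evi\'c \cite{Br} and Castella--Hsieh \cite{CH}. The closest idea in the supersingular case is that of Kriz \cite{Kr}, who uses the exponential of a de Rham period, in a period sheaf at infinite level, in place of the Serre--Tate coordinate. Our $q$ is a rigid function at level $N$, and the point is that it converges on a disc containing all the $p$ CM points. The function $y$ is a local form of the period map of \cite{GH}, and enlarging a disc of convergence by means of Frobenius is Dwork's method \cite{Dw}.

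The iteration of the Gauss--Manin connection has been reworked and generalized in \cite{GPR} and \cite{GHH}. Fan and Wan \cite{FW} extend \cite{AI} to Shimura curves, to $p=2$ and to forms with level at $p$, which we do not consider. They avoid the explicit radii of \cite{AI} by moving the CM points towards the ordinary locus, but they too iterate the connection on nearly overconvergent forms. For Theorem \ref{thm:main}\,a) we need, besides the basic geometry of modular curves, the Katz--Lubin theory of the canonical subgroup and Amice's estimate for binomial polynomials.

\section{Hecke characters and classical $L$-values.}

\subsection{The space of characters.}\label{sec:characters}

Let $\fP$ be the prime of $K$ over $p$, let $M=\bN\fP-1$ and put $\cW:=\Z/M\Z\times\Z_p$. The positive integers are dense in $\cW$. For $\alpha\in\cO_{K,\fP}^\ast$ the function $j\mapsto\alpha^j$ extends to a locally analytic function $\lambda\mapsto \alpha^\lambda$ on $\cW$. By our assumption on $n$ the group
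$$B:=(\cO_{c/p}\otimes\Z_p)^\ast/(\cO_c\otimes\Z_p)^\ast$$
has order $p$. We consider the characters $\nu$ of $(\cO_K/c\fN)^\ast=(\cO_K/c)^\ast\times(\Z/N\Z)^\ast$ which are trivial on $(\Z/c\Z)^\ast$, are equal to $\epsilon$ on the second factor, and whose component $\nu_p$ at $p$ is {\em non-trivial on $B$}. For $n\geq2$ the last condition says that $\nu_p$ is non-trivial on $1+p^{n-1}\cO_K$, which is the conductor condition of \cite[\S2.5]{AI}.

Let $I$ be the group of fractional ideals of $K$ prime to $cN$. A point of $\hS$ is a homomorphism $\chi\colon I\to\C_p^\ast$ together with weights $(\kappa,\lambda)\in\cW^2$ such that, for some $\nu$ as above,
$$\chi\bigl((\alpha)\bigr)=\nu(\alpha)\,\alpha^{\kappa+\lambda}\,\overline\alpha^{-\lambda}\qquad\text{for all $\alpha$ prime to $cN$.}$$
The points with weights $(k,j)\in\Z^2$ are the algebraic Hecke characters of infinity type $(k+j,-j)$ that concern us. We put $\chi_\lambda:=\chi\bN^\lambda$, so that $\chi_\lambda((\alpha))=\nu(\alpha)\alpha^{\kappa+2\lambda}$.

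Write $\log\fa:=\frac1m\log\alpha$ if $\fa^m=(\alpha)$. A chart of $\hS$ at $\chi$ is given, for $\sigma,\tau\in\Z_p$ small, by the characters
$$\fa\mapsto\chi(\fa)\exp\bigl((\sigma+\tau)\log\fa-\tau\log\overline\fa\bigr)$$
of weights $(\kappa+\sigma,\lambda+\tau)$. Thus $\nu$ is locally constant, each $\chi_\lambda(\fa)$ is locally analytic, and the algebraic characters with $j\ge0$ are dense in $\hS_k=\{\kappa=k\}$. The spaces of \cite[\S2.5]{AI} have the same charts, with the weights recorded modulo $6M$ instead of $M$. They map to ours by local isomorphisms, so our results pull back to them.

\subsection{Values at CM points.}

A {\em CM triple} $\bx=(A,t,\omega)$ consists of $A=\C/\Lambda$, with $\Lambda$ an invertible fractional $\cO_c$-ideal, a generator $t$ of $A[\fN]$ and a non-zero invariant differential $\omega$. For $\fa\in I$ integral, $\fa\ast\bx$ consists of $A/A[\fa\cap\cO_c]$, the image of $t$ and the differential which pulls back to $\omega$. A function $\Psi$ on isomorphism classes of CM triples has weight $m$ and character $\epsilon$ if $\Psi(A,at,\xi\omega)=\epsilon(a)\xi^{-m}\Psi(A,t,\omega)$. If $\chi$ has weights $(k,j)\in\Z^2$ and $m=k+2j$, then $\chi_j^{-1}(\fa)\Psi(\fa\ast\bx)$ depends only on the class of $\fa$ in $\Pic(\cO_c)$. From now on $\sum_\fa$ is a sum over a fixed set of integral representatives in $I$.

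Let $\bE\to Y_1(N)$ be the universal curve and $\cH$ its relative ${\rm H}^1_{\rm dR}$, with its connection $\nabla$ and its alternating pairing $\langle\ ,\ \rangle$. The Kodaira--Spencer isomorphism identifies the square of an invariant differential $\omega$ with $\langle\omega,\nabla\omega\rangle$; the sign is the one for which $(2\pi i\,dz)^2$ corresponds to $2\pi i\,d\tau$ on the upper half plane. So $\nabla$ maps $\Sym^k\cH$ to $\Sym^{k+2}\cH$. If $E$ has CM by an order of $K$, we call {\em CM line} the $K$-stable complement of the invariant differentials in ${\rm H}^1_{\rm dR}(E)$. We use Katz's algebraic description of $\delta_k^j$ (\cite[Thm.~2.4.5]{K3}, see also \cite[\S1]{BDP}): in the fibre at $(A,t)$,
\begin{equation}\label{eq:katz}
\nabla^jF\equiv(\delta_k^jF)(A,t,\omega)\cdot\omega^{k+2j}\quad\text{modulo the CM line.}
\end{equation}
The function $\delta_k^jF$ has weight $k+2j$ and character $\epsilon$.

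\section{Preliminaries on supersingular CM curves.}

\subsection{Canonical subgroups.}\label{sec:can}

For an elliptic curve $E$ over $\cO_{\C_p}$ let $h(E)\in[0,1]$ be the truncated valuation of its Hasse invariant. It depends only on the formal group. If $h(E)<\frac p{p+1}$ then $E$ has a canonical subgroup $H$ of order $p$, stable under the automorphisms of the formal group. We use the following facts, for which see \cite[Thm.~3.1 and 3.10.7]{K1}, and also \cite[Thm.~3.3]{Bu} and \cite[App.~A]{AIP}. Let $h=h(E)>0$.

\begin{itemize}
\item[(C1)] If $C\subset E$ has order $p$ and is not a canonical subgroup, then $h(E/C)=\min(\frac hp,\frac1{p+1})$ and $E[p]/C$ is the canonical subgroup of $E/C$.

\item[(C2)] $h(E/H)$ is $ph$ if $h<\frac1{p+1}$, is at least $\frac p{p+1}$ if $h=\frac1{p+1}$, and is $1-h$ if $\frac1{p+1}<h<\frac p{p+1}$.

\item[(C3)] Consider an elliptic curve over a $p$-adically complete flat algebra over a complete valuation subring $\cO\subset\cO_{\C_p}$. Suppose that its Hasse invariant is a unit times $\varpi\in\cO$, with $v(\varpi)<\frac12$. Then the canonical subgroups form a finite flat subgroup scheme, equal to the kernel of Frobenius modulo $p/\varpi$.
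\end{itemize}
In (C3) the dual of the quotient isogeny is thus Verschiebung modulo $p/\varpi$, and Verschiebung acts on differentials by the Hasse invariant.

Let $A=\C/\Lambda$ be as above. For $0\le i\le n$ put $E_i:=\C/\cO_{dp^i}\Lambda$, a curve with endomorphism ring $\cO_{dp^i}$ and supersingular reduction. Let $\phi_i\colon E_i\to E_{i-1}$ be the natural isogeny of degree $p$. We write $\phi\colon A\to A'$ for $\phi_n\colon E_n\to E_{n-1}$.

\begin{lemma}\label{lemma:heights}
For $i\ge1$ the kernel of $\phi_i$ is the canonical subgroup, and $h_i:=h(E_i)$ is $\frac1{p^{i-1}(p+1)}$ if $p$ is inert and $\frac1{2p^i}$ if $p$ is ramified. In particular $h_n\le\frac1{2p}$ and $h(A')=ph_n$.
\end{lemma}

\begin{proof}
The ring $\cO_{K,\fP}$ acts on the formal group of $E_0$. If $p$ is inert its units stabilize no subgroup of order $p$, so $h(E_0)\geq\frac p{p+1}$. If $p$ is ramified, a uniformizer identifies the formal groups of $E_0/E_0[\fP]$ and $E_0$. By (C1) and (C2) this forces $h(E_0)=\frac12$, with $E_0[\fP]$ canonical. Now use induction on $i$. The quotient of $E_{i-1}$ by its canonical subgroup, if there is one, has CM by $\cO_d$ for $i=1$ and is $E_{i-2}$ for $i\geq2$. So it is not $E_i$, and (C1) applies to the kernel of the dual isogeny $\phi_i^\vee$.
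\end{proof}

We call a differential $\Omega\,\omega_E$ on a curve with $h(E)<1$ {\em normalized} if $\omega_E$ is a N\'eron differential and $|\Omega^{p-1}/\Ha(E,\omega_E)-1|<1$. This does not depend on the choice of $\omega_E$, and it is preserved by isomorphisms of formal groups. Hence all the triples
$$\bx_\fa:=\fa\ast(A_0,t_0,\Omega_{p,n}\omega_0)$$
are normalized. Moreover $v(\Omega_{p,n})=h_n/(p-1)$, as claimed in Theorem \ref{thm:main}.

\subsection{The position of the CM line.}

We extend $v$ to ${\rm H}^1_{\rm dR}(E_i/\C_p)$ by means of the lattice ${\rm H}^1_{\rm dR}(E_i/\cO_{\C_p})$.

\begin{lemma}\label{lemma:eta}
Let $\omega_{E_i}$ be a N\'eron differential of $E_i$ and let $\eta_i$ be the element of the CM line with $\langle\omega_{E_i},\eta_i\rangle=1$. Then $v(\eta_i)>-1$.
\end{lemma}

\begin{proof}
Let $\gamma=d\sqrt{D_K}\in\cO_d$, where $D_K$ is the discriminant, so that $v(\gamma)\le\frac12$. If $e$ is an integral class with $\langle\omega_{E_0},e\rangle=1$, then $2\gamma\eta_0=\gamma e-[\gamma]^\ast e$ is integral. Thus $v(\eta_0)\ge-\frac12$. By (C3) we have $(\phi_i^\vee)^\ast\omega_{E_i}=s_i\omega_{E_{i-1}}$ with $v(s_i)=h_i$. Then $\langle\omega_{E_i},\phi_i^\ast\eta_{i-1}\rangle=s_i$, so $\eta_i=s_i^{-1}\phi_i^\ast\eta_{i-1}$ and $v(\eta_i)\ge v(\eta_{i-1})-h_i$. Finally $\sum_{i\geq1}h_i\le\frac p{p^2-1}<\frac12$.
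\end{proof}

\subsection{The action of $B$.}

Let $\bx=(A,t,\omega)$ be a CM triple. Put $t'=\phi(t)$ and write $\omega=\phi^\ast\omega'$. For $\beta\in B$ let $\Lambda_\beta\subset\cO_{c/p}\Lambda$ be the lattice equal to $\beta(\Lambda\otimes\Z_p)$ at $p$ and to $\Lambda$ elsewhere. We get an isogeny $\phi_\beta\colon A_\beta:=\C/\Lambda_\beta\to A'$ of degree $p$, with $\ker\phi_\beta^\vee=\beta\ker\phi^\vee$. Let $t_\beta$ be the $N$-torsion point over $t'$ and put
$$\bx^\beta:=(A_\beta,t_\beta,\phi_\beta^\ast\omega').$$

\begin{lemma}\label{lemma:orbit}
Let $\chi\in\hS$ have weights $(k,j)\in\Z^2$ and let $\Psi$ have weight $k+2j$ and character $\epsilon$. Then
$$\sum_\fa\chi_j^{-1}(\fa)\Psi(\bx_\fa)=\sum_\fa\chi_j^{-1}(\fa)\cdot\frac1p\sum_{\beta\in B}\nu_p^{-1}(\beta)\Psi(\bx_\fa^\beta).$$
\end{lemma}

\begin{proof}
Represent $\beta$ by an element of $\cO_{c/p}$ prime to $p$ and congruent to $1$ modulo $dN\cO_K$, and let $\fb=\beta\cO_K\cap\cO_c$. One checks at each prime that $\beta\fb^{-1}\Lambda=\Lambda_\beta$. So multiplication by $\beta$ identifies $(\beta)\ast\bx$ with $(A_\beta,t_\beta,\beta^{-1}\phi_\beta^\ast\omega')$. As $\chi_j((\beta))=\nu_p(\beta)\beta^{k+2j}$, we get
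$$\chi_j^{-1}\bigl((\beta)\bigr)\Psi\bigl((\beta)\ast\bx\bigr)=\nu_p^{-1}(\beta)\Psi(\bx^\beta)$$
for every $\bx$. The left hand side of the lemma does not change if every $\fa$ is replaced by $\beta\fa$. Now average over $\beta$.
\end{proof}

\section{A multiplicative coordinate. Powers of $q\,d/dq$.}

Put $\rho_0:=|p|^{1/(p-1)}$. This is the radius of convergence of $\exp$, and $|\zeta-1|\le\rho_0$ for $\zeta\in\mu_p$. All radii lie in $|\C_p^\ast|$. Recall that a map $z\mapsto z+f(z)$ is an automorphism of the disc $|z|\le\rho$ if $f$ has supremum norm less than $\rho$ there.

\subsection{Construction of the coordinate.}

\begin{theorem}\label{thm:q}
Let $\bx=(A,t,\omega)$ be a normalized CM triple. There are a closed disc $D\subset Y_1(N)^{\rm an}_{\C_p}$ containing $x=(A,t)$, on which $h(\bE)=h_n$, an isomorphism $q$ of $D$ onto a disc $|q-1|\le\rho$ with $\rho_0<\rho<1$, and a basis $\omega_D,\eta_D$ of $\cH|_D$ with $\omega_D$ an invariant differential, such that:

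\smallskip
a) $\langle\omega_D,\eta_D\rangle=1$, $\nabla\eta_D=0$ and $\nabla\omega_D=\eta_D\,dq/q$.

\smallskip
b) For each $\beta\in B$ there is $\zeta_\beta\in\mu_p$ such that the fibre of $(\bE,t,\omega_D)$ at $q=\zeta_\beta$ is $\bx^\beta$. At this point $\eta_D$ spans the CM line.

\smallskip
c) If $\Phi\colon\bE\to\bE'$ is the quotient by the canonical subgroup, the triple $(\bE',\Phi(t),(\Phi^\vee)^\ast\omega_D)$ is invariant under $q\mapsto\zeta q$ for $\zeta\in\mu_p$.
\end{theorem}

\begin{proof}
Write $h=h_n$, so that $h\le\frac1{2p}$.

\smallskip
{\it Step 1: the quotient by the canonical subgroup.}\enspace Let $W=W(\overline\F_p)$ and let $W[[u]]$ be the completed local ring of $Y_1(N)_W$ at the reduction of $x$. Its units are squares, so by Kodaira--Spencer there is a basis $\bom$ of the invariant differentials over it with $\langle\bom,\nabla\bom\rangle=du$. Write $\omega=\Omega\,\bom(x)$. The Hasse invariant has simple zeros (Igusa; see \cite[Thm.~12.4.3]{KM}), so $u_0:=u(x)$ has valuation $h$. Since $\phi$ lifts Frobenius, twisting by the Frobenius of $W$ gives data $u',\bom'$ of the same kind on the residue disc of $x':=(A',t')$. Put $w:=u'-u'(x')$.

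Let $T=(u-u_0)/u_0$ and $R=\cO[[T]]$, where $\cO$ is the ring of integers of $W[1/p](u_0)$. Over $R$ the Hasse invariant is a unit times $u_0$, so (C3) gives the isogeny $\Phi\colon\bE\to\bE'$, which is $\phi$ at $x$. We pull back $u',w,\bom'$ to $R$ by the map classifying $(\bE',\Phi(t))$. Define $s\in R$ by $(\Phi^\vee)^\ast\bom=s\bom'$, so that $\Phi^\ast\bom'=(p/s)\bom$. By (C3),
$$u'\equiv u^p,\qquad s\equiv\Ha(\bE,\bom)\qquad\text{modulo }p/u_0.$$
The second congruence shows that $s_0:=s(x)$ satisfies $v(s_0)=h$ and, as $\bx$ is normalized, $|s_0/\Omega^{p-1}-1|<1$. The first gives $w=(u-u_0)^p+(p/u_0)Tf_1(T)$ with $f_1\in R$. Since $\Phi^\ast$ commutes with $\nabla$ and multiplies the pairing by $p$, we have $(p/s)^2du=p\,du'$, that is $dw/du=p/s^2$. Hence $f_1(0)=u_0^2/s_0^2$ is a unit and
\begin{equation}\label{eq:w}
w=(u-u_0)^p+\frac p{s_0^2}(u-u_0)\bigl(1+Tf(T)\bigr),\qquad f\in R.
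\end{equation}

{\it Step 2: periods near $x'$.}\enspace Let $\alpha=\bom'(x')$ and let $\eta$ be the element of the CM line of $A'$ with $\langle\alpha,\eta\rangle=1$. The connection is defined over $W[[u']]$, so by Taylor's formula $\alpha$ and $\eta$ extend to horizontal sections on $|w|<\rho_0$. There $\bom'=P\alpha+Q\eta$ with
$$P=\langle\bom',\eta\rangle=1+\sum_{m\ge1}P_m\frac{w^m}{m!},\qquad Q=\langle\alpha,\bom'\rangle=w+\sum_{m\ge2}Q_m\frac{w^m}{m!}.$$
The numbers $P_m$ and $Q_m$ are the pairings of the integral class $(\nabla_{d/dw}^m\bom')(x')$ with $\eta$ and with $\alpha$. So $v(Q_m)\ge0$, and $v(P_m)\geq v(\eta)>-1$ by Lemma \ref{lemma:eta}. We have $|w^m/m!|\le|w|(|w|/\rho_0)^{m-1}$ and $|p|<\rho_0$. Therefore, with $b:=Q/P$,
\begin{equation}\label{eq:b}
|P-1|<1\quad\text{and}\quad|b/w-1|<1\qquad\text{on the disc }|w|\le|p|.
\end{equation}
In particular $b$ is injective on this disc.

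\smallskip
{\it Step 3: the coordinate.}\enspace Put $z:=\Omega^2(u-u_0)$. On the disc $|z|\le\rho_0$ both $z$ and $z^p/p$ have norm $\rho_0$, and $v(T)\ge\frac{1-(p+1)h}{p-1}>0$. Formula (\ref{eq:w}) reads
\begin{equation}\label{eq:z}
\frac{(\Omega s_0)^2}p\,w=\Bigl(\frac{s_0}{\Omega^{p-1}}\Bigr)^2\frac{z^p}p+z\bigl(1+Tf(T)\bigr).
\end{equation}
As $v(\Omega s_0)=\frac{ph}{p-1}$, this gives $v(w)\ge\frac{p(1-2h)}{p-1}\ge1$. So Step 2 applies on this disc and we may define
$$\omega_D:=\frac{\Omega s_0}p\,\Phi^\ast(\alpha+b\eta),\qquad\eta_D:=\frac1{\Omega s_0}\Phi^\ast\eta,\qquad y:=\frac{(\Omega s_0)^2}p\,b.$$
Since $\alpha+b\eta=\bom'/P$, the section $\omega_D$ is an invariant differential, and $\omega_D(x)=\omega$. Clearly $\langle\omega_D,\eta_D\rangle=1$, $\nabla\eta_D=0$ and $\nabla\omega_D=\eta_D\,dy$.

By (\ref{eq:b}) and (\ref{eq:z}) the function $y-z-z^p/p$ has norm less than $\rho_0$. So has $z^m/m$ for every $m\neq1,p$. Therefore
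$$|y-\log(1+z)|<\rho_0\qquad\text{on }|z|\le\rho_0.$$
The norm of a power series varies continuously with the radius. Hence the strict inequalities $|T|<1$, $|w|<\rho_0$, $|P-1|<1$ and $|y-\log(1+z)|<\rho_0$ extend, one after the other, to a disc $D=\{|z|\le\rho\}$ with $\rho_0<\rho<1$. On $D$ we set
$$q:=(1+z)\exp\bigl(y-\log(1+z)\bigr).$$
Then $|q-1-z|<\rho_0$, so $q$ maps $D$ isomorphically onto $|q-1|\le\rho$, and $|z|\le\rho_0$ onto $|q-1|\le\rho_0$. As $\log q=y$ we get a). As $|T|<1$ we have $h(\bE)=h$ on $D$.

\smallskip
{\it Step 4: the roots of unity.}\enspace The function $y=\log q$ is invariant under $\mu_p$. By the injectivity of $b$ so is $w$, first on $|z|\le\rho_0$ and then on $D$ by analytic continuation. Since $(\Phi^\vee)^\ast\omega_D=\Omega s_0\,\bom'/P$, this proves c).

In particular $w=0$ at each point $q=\zeta\in\mu_p$. There $\Phi$ is an isogeny $\Phi_\zeta\colon(\bE_\zeta,t)\to(A',t')$, the differential $\omega_D$ is the pull-back of $\Omega s_0\alpha/p=\omega'$, and $\eta_D$ is the pull-back of a multiple of $\eta$. The subgroup $C_\zeta:=\ker\Phi_\zeta^\vee\subset A'$ determines $(\bE_\zeta,t,\Phi_\zeta)$, so the $p$ subgroups $C_\zeta$ are distinct. None of them is the canonical subgroup $H'$ of $A'$, because $h(A'/C_\zeta)=h$ whereas $h(A'/H')\ge ph$ by (C2). So they are all the other subgroups of order $p$. As $C_1=\ker\phi^\vee$ and $\beta$ fixes $H'$, the subgroup $\ker\phi_\beta^\vee=\beta C_1$ is one of the $C_\zeta$. For this $\zeta$ the isogeny $\Phi_\zeta$ is identified with $\phi_\beta$, which proves b).
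\end{proof}

\begin{corollary}\label{cor:delta}
Let $g=F(\bE,t,\omega_D)\in\cO(D)$ and $\theta=q\frac d{dq}$. Then $(\delta_k^jF)(\bx^\beta)=(\theta^jg)(\zeta_\beta)$ for all $j\geq0$ and $\beta\in B$.
\end{corollary}

\begin{proof}
By a), Kodaira--Spencer identifies $\omega_D^2$ with $dq/q$, the multiples of $\eta_D$ are stable under $\nabla$, and $\nabla^j(g\,\omega_D^k)\equiv(\theta^jg)\,\omega_D^{k+2j}$ modulo $\eta_D$. Now use b) and (\ref{eq:katz}).
\end{proof}

\subsection{$p$-Adic powers of $\theta$.}

\begin{proposition}\label{prop:theta}
Let $D$ be a disc $|q-1|\le\rho$ with $\rho_0<\rho<1$. Let $\ell\colon\cO(D)\to\C_p$ be a linear combination of evaluations at points of $\mu_p$ such that $\ell(1)=0$. Then $j\mapsto\ell\circ\theta^j$, $j\geq0$, extends to a locally analytic map $\lambda\mapsto\ell_\lambda$ from $\cW$ to the Banach dual of $\cO(D)$. Moreover $\ell_\lambda\circ\theta=\ell_{\lambda+1}$, and $\ell_\lambda$ kills the $\mu_p$-invariant functions.
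\end{proposition}

\begin{proof}
We may shrink $\rho$ so that $\rho^p<\rho_0$. The polynomial $q^p-1=\prod_\zeta(q-\zeta)$ is distinguished of degree $p$ and norm $\rho^p$ on $D$. By Weierstrass division every $g\in\cO(D)$ is uniquely
$$g=\sum_{a=0}^{p-1}q^af_a(q^p),$$
where $f_a$ is analytic on the closed disc of radius $\rho^p$ around $1$ and $g\mapsto f_a$ is bounded. The series
$$f_a\bigl(\exp(pX)\bigr)=\sum_{m\ge0}\gamma_{a,m}(g)\frac{X^m}{m!}$$
converges, and is bounded by $\|f_a\|$, for $|X|\le\rho_1:=\rho^p/|p|$. So $\|\gamma_{a,m}\|=O(|m!|\rho_1^{-m})$. As $|m!|^{1/m}\to\rho_0$ and $\rho_1>\rho_0$, we get $\|\gamma_{a,m}\|=O(\varepsilon^m)$ for some $\varepsilon<1$.

The substitution $q=\zeta\exp(X)$ turns $\theta$ into $d/dX$. By Leibniz' rule
$$(\theta^jg)(\zeta)=\sum_{a=0}^{p-1}\zeta^a\sum_{m=0}^j\binom jma^{j-m}\gamma_{a,m}(g).$$
When we apply $\ell$ the term $a=0$ disappears. Hence
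$$\ell_\lambda:=\sum_{a=1}^{p-1}\ell(q^a)\,a^\lambda\sum_{m\ge0}\binom\lambda m a^{-m}\gamma_{a,m}$$
is equal to $\ell\circ\theta^j$ for $\lambda=j\geq0$. Here the binomial coefficient is taken at the component of $\lambda$ in $\Z_p$. By Amice's theorem \cite{Am}, the polynomial $\lfloor m/p^e\rfloor!\binom\lambda m$ has norm at most $1$ on each disc $\lambda_0+p^e\cO_{\C_p}$ with $\lambda_0\in\Z_p$. So $\binom\lambda m$ has norm at most $\rho_0^{-m/p^e}$ there, and for $e$ large the series is analytic on these discs. The last two claims hold for integers $\lambda\geq0$, hence for all $\lambda$ by continuity.
\end{proof}

\section{The $p$-adic $L$-functions.}

\subsection{Definition and interpolation in one variable.}

Apply Theorem \ref{thm:q} to each triple $\bx_\fa$. We obtain a disc $D_\fa$, points $\zeta_{\fa,\beta}\in\mu_p$ and a function $g_\fa:=F(\bE,t,\omega_{D_\fa})$. Given $\nu$, put
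$$\ell^\fa(g):=\frac1p\sum_{\beta\in B}\nu_p^{-1}(\beta)\,g(\zeta_{\fa,\beta}),\qquad g\in\cO(D_\fa).$$
As $\nu_p$ is non-trivial on $B$ we have $\ell^\fa(1)=0$, so Proposition \ref{prop:theta} applies.

\begin{definition}\label{def:Lp}
For $\chi\in\hS_k$ of weights $(k,\lambda)$ we set
$$L_p(F,\chi):=\sum_\fa\chi_\lambda^{-1}(\fa)\,\ell^\fa_\lambda(g_\fa).$$
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}\,a)]
Each term of the sum is locally analytic in $\chi$. If $\lambda=j\ge0$, Corollary \ref{cor:delta} gives $\ell_j^\fa(g_\fa)=\frac1p\sum_\beta\nu_p^{-1}(\beta)(\delta_k^jF)(\bx_\fa^\beta)$. By Lemma \ref{lemma:orbit},
$$L_p(F,\chi)=\sum_\fa\chi_j^{-1}(\fa)(\delta_k^jF)(\bx_\fa)=\Omega_{p,n}^{-k-2j}L_{\rm alg}(F,\chi).$$
These characters are dense in $\hS_k$, which gives uniqueness.
\end{proof}

\subsection{The two variable function.}

We recall the definition of families from \cite{AIS} and \cite{Pi}. Let $E$ be a curve with $h=h(E)\le\frac1{2p}$ and N\'eron differential $\omega_E$. The invariant differentials of the canonical subgroup $H$ are those of $E$ modulo $p^{1-h}$. An integral differential $\delta\,\omega_E$ is called {\em Hodge--Tate} if its restriction to $H$ is $\psi^\ast(dX/X)$ for a non-trivial homomorphism $\psi\colon H\to\mu_p$. Then $v(\delta)=\frac h{p-1}$, and these differentials form a torsor under $\Z_p^\ast(1+p^{1-\frac{ph}{p-1}}\cO_{\C_p})$.

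Let $\cU$ be a disc of analytic weights, that is, of characters of $\Z_p^\ast$ given on $1+p\Z_p$ by $\xi\mapsto\exp(\kappa\log\xi)$ with $|\kappa|\le1$. They extend to the group above, because $1-\frac{ph}{p-1}>\frac1{p-1}$. An overconvergent family over $\cU$ is an analytic function $\bF_\kappa(E,t,\omega)$ of $\kappa\in\cU$ and of triples with $h(E)$ small and $\omega$ Hodge--Tate, such that $\bF_\kappa(E,t,\xi\omega)=\xi^{-\kappa}\bF_\kappa(E,t,\omega)$. The operator $U_p$ multiplies the radius of overconvergence by $p$, so a family of finite slope is defined for all $h(E)\le\frac1{2p}$. This is the only property of $\bF$ that we use. An element $\kappa\in\cW$ defines the character $\xi\mapsto\xi^\kappa$ of $\Z_p^\ast$, and $\hS_\cU$ is the set where this character lies in $\cU$.

\begin{lemma}\label{lemma:HT}
Hodge--Tate differentials are normalized.
\end{lemma}

\begin{proof}
Modulo $p^{1-h}$ the map $\psi$ commutes with Verschiebung, which is the identity on $\mu_p$. Hence $\delta\,\Ha(E,\omega_E)\equiv\delta^p$ modulo $p^{1-h}$. Both sides have valuation $\frac{ph}{p-1}<1-h$.
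\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,b)]
Let $D=D_\fa$. The choices of $\psi$ form a cyclic \'etale cover of $D$ of degree $p-1$, and such a cover of a disc over $\C_p$ is trivial. Lifting $\psi^\ast(dX/X)$ we get a Hodge--Tate differential $e\,\omega_D$ over $D$, with $e\in\cO(D)^\ast$. As for any unit on a closed disc, $\|e/e(x)-1\|<1$. By Lemma \ref{lemma:HT} we have $|e(x)^{p-1}-1|<1$. After multiplying by an element of $\mu_{p-1}\subset\Z_p^\ast$ we may therefore assume that $\|e-1\|<1$. Then $e^\kappa=\sum_m\binom\kappa m(e-1)^m$ is locally analytic in $\kappa$, and so is
$$g_{\fa,\kappa}:=e^\kappa\,\bF_\kappa(\bE,t,e\,\omega_D)\in\cO(D).$$
By Proposition \ref{prop:theta} the function
$$L_p(\bF,\chi):=\sum_\fa\chi_\lambda^{-1}(\fa)\,\ell_\lambda^\fa(g_{\fa,\kappa})$$
is locally analytic on $\hS_\cU$, jointly in the two weights $(\kappa,\lambda)$.

For an integer $\kappa=k$ we have $g_{\fa,k}=\bF_k(\bE,t,\omega_D)$. If $\bF_k$ is $F$ or a $p$-stabilization of $F$, then $g_{\fa,k}-g_\fa$ is a constant multiple of $F(\bE',\Phi(t),(\Phi^\vee)^\ast\omega_D)$. This function is $\mu_p$-invariant by Theorem \ref{thm:q}\,c), so $\ell_\lambda^\fa$ kills it. Thus $L_p(\bF,-)=L_p(F,-)$ on $\hS_k$.
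\end{proof}

\begin{remark}\label{rmk:compare}
The period of \cite{AI} is the ratio of a Hodge--Tate differential of $A_0$ to $\omega_0$. By Lemma \ref{lemma:HT} we may take it as $\Omega_{p,n}$. By uniqueness, $L_p(F,-)$ is then the function of \cite{AI} whenever the latter is defined.
\end{remark}

\section{Special values outside the range of interpolation.}

Let $k=r+2\ge2$ and view $F$ as a differential form $\omega_F$ with values in $\Sym^r\cH$. Let $G$ be a section of $\Sym^r\cH$ over the supersingular residue discs, analytic on each of them and of character $\epsilon$ under the diamond operators, such that $\nabla G=\omega_F$. For a CM triple and $0\le j\le r$ put
$$G_j(A,t,\omega):=\bigl\langle G(A,t),\omega^j\eta^{r-j}\bigr\rangle,$$
where $\eta$ lies on the CM line and $\langle\omega,\eta\rangle=1$. The pairing on $\Sym^r\cH$ is normalized by $\langle\omega^r,\eta^r\rangle=1$. The function $G_j$ has weight $r-2j$ and character $\epsilon$.

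\begin{theorem}\label{thm:special}
If $\chi\in\hS_k$ has infinity type $(k-1-j,1+j)$ with $0\le j\le r$, then
$$L_p(F,\chi)=\frac{\Omega_{p,n}^{2j-r}}{j!}\sum_\fa\chi^{-1}(\fa)\,\bN(\fa)^{1+j}\,G_j\bigl(\fa\ast(A_0,t_0,\omega_0)\bigr).$$
\end{theorem}

\begin{proof}
On $D=D_\fa$ put $f_i:=\langle G,\omega_D^i\eta_D^{r-i}\rangle$. We have $\nabla G=g_\fa\,\omega_D^r\,dq/q$, so Theorem \ref{thm:q}\,a) gives $\theta f_0=g_\fa$ and $\theta f_i=if_{i-1}$ for $i\ge1$. Hence $\theta^{j+1}f_j=j!\,g_\fa$. By Proposition \ref{prop:theta} and Theorem \ref{thm:q}\,b),
$$j!\,\ell^\fa_{-1-j}(g_\fa)=\ell^\fa(f_j)=\frac1p\sum_\beta\nu_p^{-1}(\beta)\,G_j(\bx_\fa^\beta).$$
The weights of $\chi$ are $(k,-1-j)$, and we conclude by Lemma \ref{lemma:orbit} with $\Psi=G_j$.
\end{proof}

\subsection{Cuspforms.}

Let $F$ be a cuspidal newform and let $G$ be its Coleman primitive of character $\epsilon$. Let $\varphi_0\colon E_K\to A_0$ be a cyclic isogeny of degree $c$ from a curve with CM by $\cO_K$. Put $\omega_K=\varphi_0^\ast\omega_0$ and let $\eta_K$ be the element of the CM line with $\langle\omega_K,\eta_K\rangle=1$. Let $\Delta_\fa$ be the generalized Heegner cycle of \cite[\S2]{BDP} attached to the isogeny $E_K\to A_0\to\fa\ast A_0$. Its $p$-adic Abel--Jacobi image is given by
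\begin{equation}\label{eq:AJ}
{\rm AJ}_p(\Delta_\fa)(\omega_F\wedge\omega_K^j\eta_K^{r-j})=\bigl(c\,\bN(\fa)\bigr)^j\,G_j\bigl(\fa\ast(A_0,t_0,\omega_0)\bigr).
\end{equation}
This is \cite[Lemma 3.22]{BDP}. It is stated there over unramified extensions of $\Q_p$. We need it over ramified ones, where it is used in \cite[\S4]{CH} and \cite[\S7.1]{AI}, and we quote it in that form. It involves no $p$-adic $L$-function, and only the following corollary depends on it.

\begin{corollary}
For $\chi$ as in Theorem \ref{thm:special}, formula (\ref{eq:AJ}) gives
$$L_p(F,\chi)=\frac{c^{-j}\,\Omega_{p,n}^{2j-r}}{j!}\sum_\fa\chi^{-1}(\fa)\,\bN(\fa)\,{\rm AJ}_p(\Delta_\fa)(\omega_F\wedge\omega_K^j\eta_K^{r-j}).$$
\end{corollary}

In \cite[Thm.~7.1]{AI} the period is printed with the exponent $r-2j$. Ours is the exponent $-(k+2m)$ of the interpolation formula at $m=-1-j$, as homogeneity in $\Omega_{p,n}$ requires.

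\subsection{Eisenstein series.}

Let $\epsilon$ be even and non-trivial and let $F=E_{2,\epsilon}$ be the Eisenstein series of weight $2$ and character $\epsilon$. Let $u_\epsilon\in\cO(Y_1(N))^\ast\otimes\overline\Q$ be a modular unit of character $\epsilon$ with $d\log u_\epsilon=\omega_F$. The function $G=\log_pu_\epsilon$ is analytic on each supersingular residue disc, because a unit on a disc is a constant times a function congruent to $1$. So the case $r=j=0$ of Theorem \ref{thm:special} is the Kronecker limit formula:

\begin{corollary}
If $\chi\in\hS_2$ has infinity type $(1,1)$, then
$$L_p(E_{2,\epsilon},\chi)=\sum_\fa\chi^{-1}(\fa)\,\bN(\fa)\,\log_pu_\epsilon\bigl(\fa\ast(A_0,t_0)\bigr).$$
\end{corollary}

\end{document}
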